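\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rot}{rot}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mv}[3]{[#1\to #2]_{#3}}
\newcommand{\vw}{\mathsf{w}}
\newcommand{\vn}{\mathsf{n}}
\newcommand{\ve}{\mathsf{e}}
\newcommand{\vs}{\mathsf{s}}

\title{Tight Bounds for the Shape Step of Ortho-Radial Drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ortho-radial drawing places a graph on a grid of concentric circles and spokes. Barth, Niedermann, Rutter and Wolf characterized the angle assignments that such drawings can realize. They left open the ``Shape'' step of the resulting Topology-Shape-Metrics framework, which has to find a realizable assignment with few bends.

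We determine the complexity of this step. A bend-minimum ortho-radial drawing of a plane graph with $n$ vertices and maximum degree~4 can be computed in $2^{O(\sqrt n)}$ time and polynomial space. Under the Exponential Time Hypothesis, $2^{o(\sqrt n)}$ time is impossible. This lower bound, as well as NP-completeness, already holds for deciding whether a triconnected graph has a rectangular drawing without bends, a problem that is polynomial in the plane. It is also NP-hard to approximate the number of bends within an additive error of $n^{1-\varepsilon}$.

The algorithm and the reduction rest on a new characterization. It replaces the exponentially many cycle conditions by two simple paths in the dual graph that can be checked face by face.
\end{abstract}

\section{Introduction}

\emph{Ortho-radial drawings} route the edges of a graph along concentric circles and along rays from their common center. They are used for schematic maps, notably of transit networks with ring lines, and they can be read as orthogonal drawings on a cylinder. As on the ordinary grid, the graph must be planar and have maximum degree at most~4. The foremost measure of quality is the number of bends.

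For orthogonal drawings, Tamassia's Topology-Shape-Metrics framework~\cite{T} divides the task into choosing an embedding, choosing angles and bends, and choosing lengths. Once the embedding is fixed, the ``Shape'' step is a minimum-cost flow problem. Barth, Niedermann, Rutter and Wolf~\cite{BNRW} carried the interface between the last two steps over to the cylinder. They proved that an assignment of angles can be drawn exactly when it satisfies local sum conditions and has no \emph{monotone cycle}. Roughly, this is a cycle around the center that only descends or only ascends. The condition ranges over exponentially many cycles and does not fit into Tamassia's network, and they left the ``Shape'' step open. We give matching upper and lower bounds for it.

\subparagraph*{Related Work.}
The ``Metrics'' step is well understood. Niedermann, Rutter and Wolf~\cite{NRW} test and draw a given representation in quadratic time, and Chang~\cite{C} does so in near-linear time. For the ``Shape'' step, Niedermann and Rutter~\cite{NR} give an integer linear program with exponentially many constraints. Both they and Chang ask whether a bend-minimum representation of a plane graph can be found in polynomial time.

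If the embedding is free, bend minimization is NP-hard in the plane~\cite{GT} and on the cylinder~\cite{BNRW}. The outline of the preprint of the journal article~\cite{BNRW2} announces NP-completeness for fixed embeddings as well, whereas Chang's more recent article lists this case as open. We do not rely on that announcement, and our reduction is self-contained. To our knowledge, neither hardness for triconnected graphs or rectangular drawings nor a subexponential algorithm has been obtained before.

Rectangular drawings, in which no face has a reflex angle, are the most rigid special case. In the plane their existence is a matching problem~\cite{MHN}. On the cylinder, Hasheminezhad, Hashemi, McKay and Tahmasbi~\cite{HHMT} characterize the cubic graphs that have one.

\subparagraph*{Contribution and Outline.}
Section~\ref{sec:prelim} recalls ortho-radial representations and states our main results. In Section~\ref{sec:char} we show that a representation is drawable if and only if there are two suitable paths of faces from the outside to the center. One path excludes all ascending cycles and the other all descending ones. Each visits a face at most once.

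In Section~\ref{sec:alg} we use this to express bend minimization by local constraints on a planar graph, which we solve in $2^{O(\sqrt n)}$ time; see Theorem~\ref{thm:alg}. The constraints involve integers as large as $n$, so the usual separator recursion~\cite{LT} would lose a factor of $\log n$ in the exponent. We avoid this loss with a small family of separators, one of which is cheap for the unknown optimal solution.

In Section~\ref{sec:hard} we prove the matching lower bound for rectangular drawings of triconnected graphs; see Theorem~\ref{thm:hard}. Truth values are encoded by rigid paths that can be turned as a whole, and the two paths of faces select a true literal in every clause.

\section{Ortho-Radial Drawings and Representations}\label{sec:prelim}

All graphs to be drawn are simple and connected and have maximum degree at most~4. An \emph{instance} is a plane graph $G$ with $n$ vertices, an \emph{outer face} $f_o$ and a \emph{central face} $f_c$. The other faces are \emph{regular}. We draw on the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$, with its upper end in $f_o$ and its lower end in $f_c$. Edges consist of horizontal and vertical segments. Real coordinates are harmless, since only their order matters. We write $\OPT$ for the minimum number of bends. If $f_o=f_c$, the problem is that of orthogonal drawing~\cite{HHT} and is solved in~\cite{T}. We therefore assume $f_o\ne f_c$.

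An angle $\alpha$ has \emph{rotation} $2-\alpha/90^\circ$. The rotation $\rot(P)$ of a path, cycle or orthogonal curve is the sum of the rotations of the angles on its right side. Thus a right turn counts $1$ and a left turn counts $-1$. We traverse a face $f$ so that $f$ lies to the right. The part of this \emph{facial walk} that starts with the directed edge $e$ and ends with $e'$ is denoted by $f[e,e']$. The reverse of $e$ is $\bar e$.

A \emph{representation} $\Gamma$ assigns a positive multiple of $90^\circ$ to every corner such that the angles at each vertex sum to $360^\circ$, each regular face has rotation~$4$, and $f_o$ and $f_c$ have rotation~$0$. It is \emph{drawable} if a drawing without bends has these angles. Bends are modeled by vertices of degree~2. A drawing without bends is \emph{rectangular} if no facial walk makes a left turn.

A simple cycle is \emph{essential} if it separates $f_o$ from $f_c$. We direct it with $f_c$ on its right and call the closed region on its left its \emph{exterior}. A simple cycle is \emph{straight} if it has rotation~$0$ at every vertex. In a drawing, a straight cycle is a horizontal circle. We call $\Gamma$ \emph{framed} if $f_o$ is bounded by a straight cycle, the \emph{frame}.

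Let $\Gamma$ be framed and let $C$ be essential. Take an edge $e_0$ of the frame and a simple path $P$ in the exterior of $C$ that leads from the head of $e_0$ to a vertex $v$ of $C$ and has no further vertex on the frame. The path may consist of $v$ alone. The \emph{label} of an edge $e$ of $C$ is
\[
\ell_C(e)=\rot(e_0+P+C[v,e]).
\]
The cycle is \emph{decreasing} if all its labels are non-negative and one is positive, and \emph{increasing} if all are non-positive and one is negative. In both cases it is \emph{monotone}. We call $\Gamma$ \emph{valid} if it has no monotone cycle.

We use the following results of Barth et al.; see Lemmas~11 and~16 and Theorem~5 in the arXiv version of~\cite{BNRW}, and also~\cite{BNRW2}. They measure labels from one fixed reference edge. Our definition agrees with theirs, because $P$ can be prefixed by a straight piece of the frame.

\begin{proposition}[\cite{BNRW,BNRW2,NRW}]\label{prop:known}
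Every drawing without bends induces a representation. For a framed representation $\Gamma$ the following hold.
\begin{enumerate}
\item[(a)] A simple cycle has rotation $0$ if and only if it is essential.
\item[(b)] The labels $\ell_C(e)$ do not depend on $e_0$ and $P$.
\item[(c)] An essential cycle is not monotone if it shares a vertex with an essential cycle whose labels are all $0$.
\item[(d)] $\Gamma$ is drawable if and only if it is valid. In that case a drawing can be computed in quadratic time.
\end{enumerate}
\end{proposition}

We can now state our main results. ETH denotes the Exponential Time Hypothesis.

\begin{theorem}\label{thm:alg}
A bend-minimum ortho-radial drawing of an instance with $n$ vertices can be computed deterministically in $2^{O(\sqrt n)}$ time and polynomial space.
\end{theorem}

\begin{theorem}\label{thm:hard}
Deciding whether an instance has a drawing without bends is NP-complete and, unless ETH fails, impossible in $2^{o(\sqrt n)}$ time. This holds even for triconnected graphs, for which every such drawing is rectangular. It remains true for these graphs if the embedding, the outer face and the central face may be chosen freely.
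\end{theorem}

\begin{corollary}\label{cor:gap}
For every $\varepsilon>0$ it is NP-hard to distinguish instances with $\OPT=0$ from instances with $\OPT\ge n^{1-\varepsilon}$.
\end{corollary}

The exponent in the corollary is best possible, since $\OPT=O(n)$ by Lemma~\ref{lem:linear} below.

\section{Characterization by Transversals}\label{sec:char}

In this section $\Gamma$ is a framed representation. We first record how much a path turns when it cuts across a face.

\begin{observation}\label{obs:chord}
Let $e$ and $e'$ be distinct edges on the facial walk of a regular face $f$. Subdivide them by vertices $z$ and $z'$, and join $z$ to $z'$ by a path $Q$ through $f$ that meets $e$ and $e'$ at right angles. Both new faces have rotation $4$ if and only if $\rot(Q)=\rot(f[e,e'])-2$.
\end{observation}

Indeed, one of the new faces has rotation $\rot(f[e,e'])+2-\rot(Q)$, and the two rotations sum to~$8$.

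\begin{definition}
A \emph{transversal} is a sequence $\pi=(e_1,\dots,e_k)$ of directed edges for which there are pairwise distinct faces $f_o=f_0,f_1,\dots,f_k=f_c$ such that $f_{i-1}$ lies to the left and $f_i$ to the right of $e_i$. Its labels are
\begin{equation}\label{eq:step}
\ell_\pi(e_1)=0,\qquad \ell_\pi(e_{i+1})=\ell_\pi(e_i)+\rot(f_i[e_i,\bar e_{i+1}])-2 .
\end{equation}
It is \emph{positive} (\emph{negative}) if each of its edges either has a positive (negative) label, or has label $0$ and lies on a straight cycle. It is \emph{tight} if all its labels lie in $\{-1,0,1\}$.
\end{definition}

Transversals are related to the flow network that Barth et al.\ use for the vertical edges of rectangular graphs. Here the faces are arbitrary, and it matters that none is visited twice.

\begin{lemma}\label{lem:first}
Let $\pi$ be a transversal and $C$ an essential cycle. Then $\pi$ contains an edge of $C$, and the first such edge $e_i$ satisfies $\ell_C(e_i)=\ell_\pi(e_i)$.
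\end{lemma}

\begin{proof}
The face $f_0$ lies outside $C$ and $f_k$ lies inside. Hence $e_i$ exists, the faces $f_0,\dots,f_{i-1}$ lie outside $C$, and $e_i$ is directed like $C$. If $i=1$, then $e_i$ is on the frame and both labels are~$0$.

Otherwise subdivide $e_j$ by a vertex $z_j$ for each $j\le i$. For $j<i$, join $z_j$ to $z_{j+1}$ through $f_j$ by a path of rotation $\ell_\pi(e_{j+1})-\ell_\pi(e_j)$ that meets both edges at right angles. The faces are distinct, so the new paths do not cross. By Observation~\ref{obs:chord} we obtain a framed representation. The labels of $C$ are unchanged, since they can still be computed along a path of the old graph.

The new paths form a path $P$ from $z_1$ to $z_i$ in the exterior of $C$ with $\rot(P)=\ell_\pi(e_i)$. We turn right from the frame into $P$ and left from $P$ into $C$. Proposition~\ref{prop:known}(b) gives $\ell_C(e_i)=1+\rot(P)-1$.
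\end{proof}

To find transversals we argue geometrically. Fix a drawing of $\Gamma$ and two horizontal circles, one above and one below it. A \emph{track} is a simple orthogonal curve that runs between these circles from the upper to the lower one. It must start and end vertically, avoid all vertices, and meet the edges only in perpendicular crossings. The \emph{label} of a crossing is the rotation of the track up to that point.

\begin{lemma}\label{lem:track}
Every track has rotation $0$.
\end{lemma}

\begin{proof}
The track and the two circles form a framed drawing. All labels of the lower circle equal the rotation of the track. By Proposition~\ref{prop:known}(d) that circle is not monotone.
\end{proof}

\begin{theorem}\label{thm:char}
For a framed representation $\Gamma$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ is drawable.
\item[(ii)] $\Gamma$ has a tight positive and a tight negative transversal.
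\item[(iii)] $\Gamma$ has a positive and a negative transversal.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Fix a drawing, and consider the finitely many horizontal circles that contain a vertex. On each of them choose a point whose abscissa is not used by any vertex. Choose it outside the drawing if the drawing does not cover the whole circle. Otherwise the circle is a straight cycle.

Build a track that descends vertically through the chosen points. Between two consecutive circles it moves to the left, by less than a full turn, to reach the next abscissa. Its rotation is $0$ on vertical pieces and $1$ on horizontal pieces. Its vertical pieces cross only edges of straight cycles. So every crossing has label~$1$, or has label~$0$ and lies on a straight cycle. The track crosses the frame exactly once.

Suppose that the track visits a face $f$ more than once. Then $f\neq f_o$. Replace everything between its first entry into $f$ and its last exit from $f$ by a simple orthogonal curve inside $f$. For $f=f_c$, the last exit means the end of the track. The retained parts avoid $f$, so the result is again a track, and it has fewer crossings.

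The crossings before the replaced part keep their labels. By Lemma~\ref{lem:track}, the label of a crossing is also the negative of the rotation from that crossing to the end. Hence the crossings after the replaced part keep their labels, too.

We repeat this until no face is visited twice. The crossed edges, directed so that the track arrives from their left, then form a transversal. The track cuts each regular face that it visits into two regular faces. By Observation~\ref{obs:chord}, its labels therefore satisfy~\eqref{eq:step}. The transversal is thus positive and tight. Moving to the right instead of the left yields a tight negative transversal.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i): Let $\pi^+$ be positive and $\pi^-$ negative. A straight cycle is essential, and all its labels are equal. By Lemma~\ref{lem:first}, applied to $\pi^+$ and to $\pi^-$, this common label is~$0$.

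Now let $C$ be any essential cycle and let $e$ be the first edge of $\pi^+$ on $C$. If $\ell_{\pi^+}(e)>0$, then $C$ is not increasing by Lemma~\ref{lem:first}. Otherwise $e$ lies on a straight cycle, and $C$ is not monotone by Proposition~\ref{prop:known}(c). In the same way $\pi^-$ shows that $C$ is not decreasing. Hence $\Gamma$ is valid and therefore drawable.
\end{proof}

\section{Bend Minimization Algorithm}\label{sec:alg}

Theorem~\ref{thm:char} certifies drawability by local conditions. We first give an algorithm for planar systems of such conditions in which few of the numbers are large. Then we show that bend minimization is a system of this kind.

\subsection{Planar Constraint Systems}

A \emph{separator} of a graph with $u$ nodes is a set $S$ of nodes together with a partition of the remaining nodes into two \emph{sides}. Each side has at most $2u/3$ nodes, and no edge joins the two sides. For a vector $c$ indexed by the nodes, let $c(S)=\sum_{v\in S}c_v$ and let $\|c\|$ be the Euclidean norm. We use the following theorem of Djidjev, which has a forerunner in the work of Gazit and Miller~\cite{GM}.

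\begin{proposition}[\cite{D}]\label{prop:sep}
There is a constant $\alpha$ such that, for every planar graph and every vector $c\ge0$, a separator $S$ with $c(S)\le\alpha\|c\|$ can be found in linear time.
\end{proposition}

Our costs will be the lengths of the numbers in an optimal solution, which we do not know. The next lemma removes this dependence by an averaging argument in the style of Frank and Wolfe~\cite{FW}.

\begin{lemma}\label{lem:family}
For a planar graph with $u\geq 1$ nodes one can compute in polynomial time separators $S_1,\dots,S_u$ such that every vector $w\ge0$ satisfies $w(S_t)\le(\alpha+2)\|w\|$ for some $t$.
\end{lemma}

\begin{proof}
Let $c^0=0$. For $t=1,\dots,u$, let $S_t$ be the separator of Proposition~\ref{prop:sep} for $c^{t-1}$, and put $c^t=c^{t-1}+\mathbf 1_{S_t}$. Then
\[
\|c^t\|^2=\|c^{t-1}\|^2+2c^{t-1}(S_t)+|S_t|\le(\|c^{t-1}\|+\alpha)^2+u .
\]
For $y\ge u$ we have $(y+\alpha)^2+u\le(y+\alpha+1)^2$. By induction, $\|c^t\|\le u+(\alpha+1)t$. Hence $\sum_t w(S_t)=\langle w,c^u\rangle\le(\alpha+2)u\|w\|$.
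\end{proof}

A \emph{planar constraint system} is a planar graph $H$ in which each node $v$ is to receive a non-empty bit string $s_v$, its \emph{state}. Each node has a cost in $\mathbb N\cup\{\infty\}$ that depends on its state. Each edge has a predicate on the states of its two ends. Costs and predicates are computable in polynomial time. A \emph{solution} satisfies all predicates and has finite total cost.

\begin{lemma}\label{lem:solve}
Let a planar constraint system and a number $Q\ge|V(H)|$ be given. Suppose that there is a solution $s^*$ with $\sum_v|s^*_v|^4\le Q$. Then a solution that costs no more than $s^*$ can be found in $2^{O(\sqrt Q)}$ time and polynomial space.
\end{lemma}

\begin{proof}
We describe a recursive procedure for a set $U$ of $u$ nodes whose neighbors outside $U$ already have states. If $U$ is empty, there is nothing to do. Otherwise put $L=(\alpha+2)(uQ)^{1/4}$ and apply Lemma~\ref{lem:family} to $H[U]$. For each of the $u$ separators, try all assignments of states to it that have total length at most $L$. An assignment is determined by the concatenated string and the positions of the cuts, so there are at most $4^L$ of them. Discard those that violate a predicate. For each of the others, solve the two sides recursively. Return the cheapest result, or report failure if there is none.

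Suppose that the states fixed so far agree with $s^*$, and let $w_v=|s^*_v|$ for $v\in U$. By the Cauchy--Schwarz inequality, $\|w\|^2\le\sqrt{uQ}$. So for one of the separators, the restriction of $s^*$ is among the assignments tried. By induction, the result costs no more than $s^*$ does on $U$.

At recursion depth $j$ we have $u\le(2/3)^jQ$. A call at this depth thus makes at most
\[
2Q\cdot4^{(\alpha+2)(2/3)^{j/4}\sqrt Q}
\]
further calls. The depth is $O(\log Q)$, so the product of these bounds is $2^{O(\sqrt Q+\log^2Q)}$. Only the current branch and the best results along it need to be stored.
\end{proof}

\subsection{Encoding of Bend Minimization}

For biconnected graphs the following bound is known with an explicit constant~\cite{NR}.

\begin{lemma}\label{lem:linear}
Every instance has a drawing with $O(n)$ bends.
\end{lemma}

\begin{proof}
Take an orthogonal drawing of the plane graph $G$ with outer face $f_o$ and $O(n)$ bends~\cite{TT}, and put it on a small patch of the cylinder. Choose a point $q$ in $f_c$ whose abscissa is not used by any vertex or bend. Let $s_1,\dots,s_k$ be the segments crossed by the downward ray from $q$, in this order.

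For a small $\delta>0$, remove from $s_j$ the points at distance less than $j\delta$ from the ray. Extend the two new ends vertically to depth $k+1-j$ below the patch, and join them horizontally the long way around the cylinder. This creates no crossing, keeps the embedding, and adds $4k=O(n)$ bends. The ray is now free, so the lower end of the cylinder lies in $f_c$. The upper end still lies in $f_o$.
\end{proof}

We add a frame to $G$, similarly to~\cite{NR}. Subdivide an edge of $f_o$ by a vertex $z$, surround $G$ by a triangle, and join $z$ to a vertex of the triangle by an edge, the \emph{spoke}. Then subdivide every edge outside the triangle by three vertices, called \emph{joints}. Let $\hat G$ be the resulting graph.

In a representation of $\hat G$ we require that the triangle is straight and that the subdivided edge passes straight through $z$. We allow the two corners at a joint to have rotations $b$ and $-b$ for any integer $b$. Such a joint stands for $|b|$ bends in the same direction. It costs $|b|$, unless it lies on the spoke, where it is free. The definitions of straight cycles and transversals carry over unchanged.

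A \emph{certified shape} consists of such a representation, a set $Z$ of vertex-disjoint straight cycles, and a tight positive and a tight negative transversal whose edges of label $0$ lie on cycles of $Z$.

\begin{lemma}\label{lem:shape}
A certified shape of cost $b$ yields a drawing of $G$ with at most $b$ bends. Conversely, there is a certified shape of cost at most $\OPT$ in which the absolute rotations of all corners sum to $O(n)$.
\end{lemma}

\begin{proof}
Given a certified shape, expand the joints into bends. This preserves the transversals, so the resulting representation is drawable by Theorem~\ref{thm:char}. Delete the triangle and the spoke from its drawing.

Conversely, take an optimal drawing of $G$. Place $z$ inside a segment of its edge, and draw the triangle as a circle above everything. Route the spoke closely along the boundary of the outer face until it can run straight up to that circle. By Lemma~\ref{lem:linear}, the whole drawing has $O(n)$ bends. Regard them as vertices and apply Theorem~\ref{thm:char}. Let $Z$ be the set of straight cycles. These are horizontal circles and hence disjoint.

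All segments of one edge separate the same two faces, so each transversal uses at most one of them. The at most two segments used cut the bends of the edge into three consecutive groups, some possibly empty. Give each joint the total rotation of one group, and let the transversals use the corresponding edges between the joints. This preserves all face rotations, all labels of the transversals and the cycles in $Z$. The cost is at most the number of bends on the edges of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We encode certified shapes by a planar constraint system $H$. It has a node for each vertex and each edge of $\hat G$, joined according to incidence. For each face, write its facial walk as an alternating sequence of directed edges and corners. Add a balanced binary tree with this sequence as its leaves, and join each leaf to the corresponding edge node or vertex node. Each tree can be drawn inside its face, so $H$ is planar. It has $O(n)$ nodes.

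The state of a \emph{vertex node} gives the rotations of its corners and marks the incident edges that belong to $Z$. Its cost is infinite if the angles violate the rules above. It is also infinite unless the number of marked edges is zero, or is two and they enclose $180^\circ$. At joints we only admit rotations within the $O(n)$ bound of Lemma~\ref{lem:shape}. An admissible joint has the cost defined above, and all other admissible states are free.

The state of an \emph{edge node} says whether the edge belongs to $Z$, and it must agree on this with both ends. For each sign $\sigma\in\{1,-1\}$ it also says whether the transversal of sign $\sigma$ uses the edge. If so, it gives the direction and a label in $\{0,\sigma\}$. Label $0$ is allowed only in $Z$. A directed edge $e$ on a facial walk is an \emph{entry} for $\sigma$ if $e$ is used, and an \emph{exit} for $\sigma$ if $\bar e$ is used.

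A \emph{tree node} corresponds to an interval of a facial walk. The \emph{summary} of the interval consists of its total rotation and the ordered list of its entries and exits. Each item of the list comes with its sign, its label, and the rotation from the start of the interval up to it. We allow at most one entry and one exit per sign. The summary of an interval is determined by those of its two halves. A leaf stores its summary, and an inner node stores the summaries of its two children. The predicates on the edges of $H$ enforce that the summaries are correct.

The root of each tree checks the rotation of its face. For each sign it also checks the following.
\begin{itemize}
\item The outer face has an exit with label $0$ and no entry.
\item The central face has an entry and no exit.
\item A regular face has neither, or it has an entry and an exit that satisfy~\eqref{eq:step}.
\end{itemize}
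The rotation needed in~\eqref{eq:step} is the difference of two stored rotations, plus $4$ if the exit precedes the entry in the list.

Every certified shape within the bound on the joints gives a solution of the same cost. Conversely, consider a solution. The marked edges form vertex-disjoint straight cycles. For each sign, start at the outer face and keep following exits. No face has two entries and the outer face has none, so no face is repeated. The walk can only stop at $f_c$. It is therefore a tight transversal of that sign. Any other used edges can be ignored, and we obtain a certified shape of the same cost.

It remains to bound the lengths of the states for the shape of Lemma~\ref{lem:shape}. Give each corner the weight $1+|\rot|$ and each directed edge the weight $1$. The total weight is $O(n)$. Let $R_v$ be the weight of the interval of a tree node $v$. Its state consists of $O(1)$ integers of absolute value at most $R_v$, so
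\[
|s_v|^4=O(\log^4(1+R_v))=O(\sqrt{R_v}).
\]
Consider a tree with $k$ leaves and total weight $R\ge k$. It has at most $2^j$ nodes at depth $j$, and their intervals are disjoint. For these nodes $\sum\sqrt{R_v}\le\sqrt{2^jR}$. Summing over $j\le\lceil\log_2k\rceil$ gives $O(\sqrt{kR})=O(R)$. Vertex nodes contribute at most a constant times the weight of their corners, and edge nodes contribute $O(1)$ each. Thus $\sum_v|s_v|^4=O(n)$.

Lemma~\ref{lem:solve} now finds a certified shape of cost at most $\OPT$ in $2^{O(\sqrt n)}$ time and polynomial space. Lemma~\ref{lem:shape} and Proposition~\ref{prop:known}(d) turn it into an optimal drawing in polynomial time.
\end{proof}

Certified shapes with bounded joints have polynomial size. Hence deciding whether $\OPT$ is at most a given number is in NP.

\section{NP-Hardness Proof for Rectangular Drawings}\label{sec:hard}

We reduce from satisfiability of a CNF formula $\Phi$ in which every clause is \emph{positive} (has no negated literal) or \emph{negative} (has only negated literals). Let $\Phi$ have variables $v_1,\dots,v_N$ and $m$ clauses. A 3-CNF formula takes this form, with linear growth, if we replace each literal $\neg v$ by a new variable $v'$ and add the clauses $v\vee v'$ and $\neg v\vee\neg v'$. The problem is therefore NP-hard. Under ETH it cannot be solved in $2^{o(N+m)}$ time~\cite{IPZ}.

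The graph for $\Phi$ is a modified cylindrical grid. Each variable is a column that is rigid except near its ends, so that it can turn as a whole. Each clause is a row, which is monotone unless one of its variables has turned in the right direction. Encoding information in the rotation of subgraphs goes back to Garg and Tamassia~\cite{GT}. There the choices come from the embedding, whereas our embedding is unique.

\subsection{Construction}

Start with a cylindrical grid with $35(2N+1)$ columns and with rows $0,\dots,M$ from north (top) to south. The number $M$ is fixed below. Row $0$ bounds the outer face and row $M$ bounds the central face. We call the vertices of this grid \emph{nodes} and its quadrangles \emph{cells}. Every 35th column is a \emph{pole}. From west to east the poles are
\[
P_0,V_1,P_1,V_2,\dots,V_N,P_N .
\]
The $P_i$ are \emph{fixed} poles and the $V_i$ are \emph{variable} poles.

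The following nodes are \emph{hard}: all nodes in rows $0$ and $M$, all nodes on fixed poles, and the nodes in rows $13,\dots,M-13$ on variable poles. All other nodes are \emph{soft}. A hard node remains a vertex. A soft node is replaced by a \emph{square}, that is, a 4-cycle $\vw\vn\ve\vs$ whose vertices take over the west, north, east and south edge of the node; see Fig.~\ref{fig:gadgets}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,inner sep=1pt,minimum size=4.5mm}]
\node[v] (w) at (0,0) {$\vw$};
\node[v] (n) at (0.9,0.7) {$\vn$};
\node[v] (e) at (1.8,0) {$\ve$};
\node[v] (s) at (0.9,-0.7) {$\vs$};
\draw[->] (w)--(n); \draw[->] (n)--(e);
\draw[->] (w)--(s); \draw[->] (s)--(e);
\draw[->] (-0.9,0)--(w); \draw[->] (e)--(2.7,0);
\draw[->] (0.9,1.5)--(n); \draw[->] (s)--(0.9,-1.5);
\begin{scope}[xshift=5.5cm]
\node[v] (w2) at (0,0) {$\vw$};
\node[v] (n2) at (0.9,0.7) {$\vn$};
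\node[v] (e2) at (1.8,0) {$\ve$};
\node[v] (s2) at (0.9,-0.7) {$\vs$};
\node[v] (z) at (2.9,0) {$z$};
\draw[->] (w2)--(n2); \draw[->] (n2)--(e2);
\draw[->] (w2)--(s2); \draw[->] (s2)--(e2);
\draw[->,very thick] (0,1.5)--(w2); \draw[->,very thick] (w2)--(0,-1.5);
\draw[->] (0.9,1.5)--(n2); \draw[->] (s2)--(0.9,-1.5);
\draw[->] (e2)--(z); \draw[->] (2.9,1.5)--(z); \draw[->] (z)--(2.9,-1.5);
\end{scope}
\end{tikzpicture}
\caption{A soft node (left) and a positive twist (right), with the pole in bold. The orientation is used in Lemma~\ref{lem:complete}.}
\label{fig:gadgets}
\end{figure}

A \emph{positive twist} on an edge of a pole modifies that edge and the two parallel edges in the next two columns to the east. Insert a square into the first parallel edge, so that the two halves of that edge end at $\vn$ and $\vs$. Identify $\vw$ with a new vertex that subdivides the pole edge. Join $\ve$ to a new vertex $z$ that subdivides the second parallel edge. A \emph{negative twist} is the image of this gadget under a half-turn, so it lies west of the pole.

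The vertex of a twist on the pole has degree~4, and its two other edges lie on the same side. Traversed south, the pole is therefore forced to have rotation $1$ at a positive twist and $-1$ at a negative twist.

We place the twists according to a \emph{profile} $a_p(0),\dots,a_p(M)$ for each pole $p$. The profiles are prescribed in special rows, the \emph{stations}, which have the following types.
\begin{center}
\begin{tabular}{l|rrr|l}
station & $P_0$ & $P_1,\dots,P_{N-1}$ & $P_N$ & $V_i$\\\hline
border & $3$ & $0$ & $-3$ & $0$\\
negative switch & $3$ & $-3$ & $-3$ & $-15$\\
positive clause & $27$ & $27$ & $27$ & $9$ if $v_i$ occurs in it, else $27$\\
positive switch & $3$ & $3$ & $-3$ & $15$\\
negative clause & $-27$ & $-27$ & $-27$ & $-9$ if $v_i$ occurs in it, else $-27$
\end{tabular}
\end{center}
The stations appear in this order:
\begin{enumerate}
\item a border and a negative switch;
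\item for each positive clause, its station followed by a negative switch;
\item a positive switch;
\item for each negative clause, its station followed by a positive switch;
\item a border.
\end{enumerate}
This gives $q=2m+4$ stations. The $j$th station is row $50j$, and $M=50(q+1)$.

For integers $a,b$ and $t\ge0$, let $\mv abt$ be the median of $a-t$, $b$ and $a+t$. It results from moving $t$ unit steps from $a$ towards $b$, stopping at $b$. It lies between $a$ and $b$. It is monotone in $a$ and $b$, and it commutes with adding a constant to both. Consequently,
\begin{equation}\label{eq:lip}
\bigl|\mv abt-\mv{a'}{b'}t\bigr|\le\max\{|a-a'|,|b-b'|\}.
\end{equation}
For $0\le t\le50$ and $1\le j<q$ we set
\begin{equation}\label{eq:interp}
a_p(50j+t)=\mv{a_p(50j)}{a_p(50j+50)}t,\qquad a_p(t)=a_p(M-t)=\mv0{a_p(50)}t .
\end{equation}
Consecutive stations differ by at most $42$ in each entry. So the definition is consistent, and the row just above a switch has the same values as the switch.

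Whenever $a_p(r+1)-a_p(r)=\pm1$, we put a twist of that sign on $p$ between rows $r$ and $r+1$. Both ends of such an edge are hard.

This completes the graph $G_\Phi$. It has $O(N(m+1))$ vertices, all of degree 3 or~4. Every face is bounded by a simple cycle, and two faces meet in at most one vertex or one edge. This holds for the grid and is preserved by both modifications. Hence $G_\Phi$ is triconnected~\cite{MT}.

\subsection{Correctness of the Reduction}

In each row, we number the 35 horizontal grid edges between a pole and the next pole to the east by $0,\dots,34$.

\begin{lemma}\label{lem:sound}
If $G_\Phi$ has a drawing without bends, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
All degrees are at least~3, so no angle exceeds $180^\circ$. The outer face has rotation $0$, so all its angles are $180^\circ$. The representation of the drawing is therefore framed, and it is valid by Proposition~\ref{prop:known}(d). Every square is a regular face with four corners, so it has four right angles.

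Let rows pass through soft nodes along $\vw\vn\ve$ and poles along $\vn\ve\vs$. In both cases the square lies to the right. The three rotations are thus $0$ or $-1$, then $1$, and then $0$ or $-1$. In particular,
\begin{quote}
($*$) the rotation accumulated while passing through a soft node always lies in $\{-1,0,1\}$.
\end{quote}
Rows and poles pass straight through hard nodes of degree~4.

Let $x_i$ be the rotation of $V_i$ from row $0$ to row $13$. This part contains twelve soft nodes and no twist, so $|x_i|\le12$. Let $C$ be the essential cycle formed by a station row $r$. Compute its labels along the poles, using Proposition~\ref{prop:known}(b). The two edges of $C$ at a fixed pole $p$ have label $a_p(r)$. The two edges at $V_i$ have label $a_{V_i}(r)+x_i$.

Set $v_i$ to true if and only if $x_i<0$. Suppose that $r$ belongs to a positive clause all of whose variables have $x_i\ge0$. Then $C$ has label $27$ at each fixed pole and label at least $9$ at each variable pole. So the labels $b$ and $b'$ at two consecutive poles satisfy $b+b'\ge36$. By ($*$), the grid edge number $k$ between them has label at least
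\[
\max\{b-k,\;b'-(34-k)\}\ge(b+b'-34)/2\ge1 .
\]
Again by ($*$), the edges of $C$ on squares have label at least $0$. Hence $C$ is decreasing, a contradiction.

In the same way, a negative clause all of whose variables have $x_i\le0$ gives an increasing cycle. So every clause is satisfied.
\end{proof}

For the converse we need a convenient way to write down a representation. Suppose that the edges of an instance are oriented with the following properties.
\begin{itemize}
\item The boundaries of $f_o$ and $f_c$ are directed essential cycles.
\item Every regular face is bounded by two directed paths from a \emph{source} to a \emph{sink}. The \emph{upper} path has the face on its right, and the \emph{lower} path has it on its left.
\item Every vertex has incoming and outgoing edges, and the outgoing ones are consecutive.
\end{itemize}
Give each edge $e$ an integer \emph{direction} $d(e)$, with $d(e)=0$ on the boundaries of $f_o$ and $f_c$. The \emph{list} of a vertex goes clockwise through its outgoing and then its incoming edges. It records $d(e)$ for an outgoing edge and $d(e)+2$ for an incoming edge. The list is \emph{proper} if it is strictly increasing and its last entry is less than its first entry plus~$4$.

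\begin{lemma}\label{lem:dir}
If all lists are proper, there is a framed representation in which the boundary of $f_c$ is straight and the following holds for every regular face. Give each edge $e$ of the upper path the value $d(e)$. For each edge $e$ of the lower path, give $\bar e$ the value $d(e)+2$. Then the rotation of a part of the facial walk is the value of its last edge minus that of its first edge, plus $4$ if it passes through the source.
\end{lemma}

\begin{proof}
Let the angle between consecutive edges at a vertex be $90^\circ$ times the difference of their entries. For the angle from the last edge to the first, add $4$ to the first entry. These angles are positive and sum to $360^\circ$.

A corner between an incoming edge $e$ and an outgoing edge $e'$ then has rotation $d(e')-d(e)$ if it lies to their right, and $d(e)-d(e')$ if it lies to their left. In particular, all corners of $f_o$ and $f_c$ are straight.

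Let $e$ be the upper and $e'$ the lower edge at a sink or source. At the sink the rotation is $(d(e')+2)-d(e)$. At the source it is $d(e)-(d(e')+2)+4$. The claimed formula follows by telescoping, and it shows that every regular face has rotation~$4$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then $G_\Phi$ has a drawing without bends.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Let $x_i=-12$ if $v_i$ is true and $x_i=12$ otherwise. Put $b_p(r)=a_p(r)$ for a fixed pole $p$, and
\[
b_{V_i}(r)=a_{V_i}(r)+\mv0{x_i}{\min\{r,M-r\}} .
\]
The numbers $b_p(r)$ also obey the formulas~\eqref{eq:interp}. By the table, their values at consecutive poles differ by at most $30$ in every station. By~\eqref{eq:lip}, the same holds in every row. We use them to define a representation and then exhibit two transversals.

\emph{Tilts.} We give each grid edge an integer \emph{tilt}. In row $r$, the edge number $k$ between a pole $p$ and the next pole $p'$ receives
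\[
\mv{b_p(r)}{b_{p'}(r)}{\max\{k-2,0\}} .
\]
This lies between $b_p(r)$ and $b_{p'}(r)$. The three edges on either side of a pole $p$ have tilt $b_p(r)$. Consecutive edges of a row differ in tilt by at most~$1$. By~\eqref{eq:lip}, so do corresponding edges of consecutive rows. Rows $0$ and $M$ have tilt~$0$.

Next we give each node a \emph{window}. The two horizontal edges at a hard node have the same tilt $h$, and its window is $\{h\}$. If the two horizontal tilts at a soft node differ, they form its window. If both equal $h$, its window is $\{h-1,h\}$ for $h>0$ and $\{h,h+1\}$ for $h\le0$.

We claim that the windows at the two ends of a vertical grid edge intersect, unless it is a pole edge with a twist.
\begin{itemize}
\item Suppose both ends are soft. If they have no horizontal tilt in common, then both tilts at one end equal some $h$ and both tilts at the other equal $h+1$. The rule above then gives a common element.
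\item Suppose both ends are hard. Then they lie on a pole, and their values agree because there is no twist.
\item Suppose one end is hard and the other soft. If the hard end is in row $0$ or $M$, the horizontal tilts at the soft end lie in $\{-1,0,1\}$, so its window contains~$0$. Otherwise the edge lies on some $V_i$, between rows $12$ and $13$ or rows $M-13$ and $M-12$, and both windows contain $x_i$.
\end{itemize}
We let the tilt of the vertical edge be a common element of the two windows. If a twist joins hard nodes with values $h$ and $h+1$, then the two parallel edges used by the twist have tilts in $\{h,h+1\}$.

\emph{Representation.} Orient the grid edges east and south, and orient squares and positive twists as in Fig.~\ref{fig:gadgets}. Orient a negative twist by applying the half-turn and reversing all edges. This orientation has the three properties listed before Lemma~\ref{lem:dir}. In every cell that is not split by a twist, the north and east sides lie on the upper path and the west and south sides on the lower path.

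A horizontal grid edge of tilt $\mu$ gets direction $\mu$, and a vertical one gets direction $\mu+1$. In a square with window $\{h,h+1\}$ we put
\[
d(\vw\vn)=d(\vs\ve)=h,\qquad d(\vw\vs)=d(\vn\ve)=h+1 .
\]
A hard node with window $\{h\}$ has the list $(h,h+1,h+2,h+3)$, with one entry missing in rows $0$ and $M$. At a vertex of a square, let $\mu\in\{h,h+1\}$ be the tilt of the incident grid edge. The lists are
\[
\vw:(h,h+1,\mu+2),\quad \vn:(h+1,h+2,\mu+3),\quad \ve:(\mu,h+2,h+3),\quad \vs:(h,\mu+1,h+3).
\]
All of them are proper.

Now consider a positive twist from value $h$ to value $h+1$. Its square gets the window $\{h,h+1\}$. The upper and lower halves of the pole edge get directions $h+1$ and $h+2$, as required at their hard ends. The halves of the two parallel edges keep the directions of these edges. The edge $\ve z$ gets direction $\mu$, where $\mu\in\{h,h+1\}$ is the tilt of the edge through $z$. Then the lists at $\vn$, $\ve$ and $\vs$ have the form above. The list at $\vw$ is $(h,h+1,h+2,h+3)$, and that at $z$ is $(\mu+1,\mu+2,\mu+3)$. Both are proper.

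A negative twist from $h+1$ to $h$ gets the same directions through the half-turn. Reversing all edges at a vertex keeps its list proper. Lemma~\ref{lem:dir} now yields a framed representation $\Gamma$.

\emph{Labels along cells.} Consider a transversal that moves south, west or east through cells that are not split by twists. We claim that it gives the label $d(e)$ to a grid edge $e$ crossed southwards or westwards, and the label $d(e)-2$ to one crossed eastwards.

This holds for the first edge. Starting at the source, the facial walk of a cell meets its sides in the order north, east, south, west. If the transversal enters from the north or east, its label is the value of that side in Lemma~\ref{lem:dir}, and the walk to the exit does not pass the source. If it enters from the west, its label is the value minus~$4$, and the walk does pass the source. In each case,~\eqref{eq:step} shows that the next label is the value of the exit side minus~$2$. This proves the claim.

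So a horizontal edge is labeled with its tilt, and a vertical edge with its tilt plus or minus~$1$.

\emph{Transversals.} The \emph{channel} of a pole $p$ is the column of cells east of $p$ whose horizontal edges have number~$2$. No twist splits these cells, and descending the channel meets the labels $b_p(r)$.

There are no twists between a switch and the row above it, and both rows have the same tilts. At a negative switch, all poles from $V_1$ eastwards to $P_N$ have values at most $-3$. All vertical edges between their channels thus have tilt at most $-2$. A negative transversal can therefore move between any two of these channels just above the switch. Likewise, just above a positive switch, a positive transversal can move between any two channels of the poles from $P_0$ eastwards to $V_N$.

The negative transversal starts in the channel of $P_N$. At the switch before each positive clause, it moves to the channel of a true variable of that clause. The value of this pole goes from $-27$ to $-3$ at the clause and back to $-27$ at the next switch, so it stays negative. At the last negative switch the transversal returns to the channel of $P_N$. The value of $P_N$ is negative from row $1$ to the first negative switch, and from the last negative switch to row $M-1$. The only edges of label $0$ are those in rows $0$ and $M$, which are straight cycles.

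The positive transversal starts in the channel of $P_0$, whose value is positive from row $1$ to the first positive switch. At the switch before each negative clause, it moves to the channel of a false variable of that clause. The value of this pole goes from $27$ to $3$ and back. At the last positive switch the transversal returns to $P_0$, whose value then stays positive up to row $M-1$.

Neither transversal repeats a face. By Theorem~\ref{thm:char}, $\Gamma$ is drawable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in NP was noted at the end of Section~\ref{sec:alg}; if the embedding and the faces are free, we guess them as well. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the triconnected graph $G_\Phi$ has a drawing without bends if and only if $\Phi$ is satisfiable. It has $O((N+m)^2)$ vertices, which gives both lower bounds. In a graph of minimum degree at least~3 no angle exceeds $180^\circ$, so every drawing without bends is rectangular.

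For the last claim, put a triangle into the outer face of $G_\Phi$ and join its vertices, without crossings, to three distinct vertices of row~$0$. Do the same in the central face with row~$M$. The resulting graph $G'$ is triconnected by the same criterion as before.

In a drawing of $G_\Phi$ without bends, rows $0$ and $M$ are circles. The drawing therefore extends to $G'$ by two further circles and six vertical edges. Conversely, consider any drawing of $G'$ without bends. Its embedding is the given one up to reflection. A triangular face cannot have rotation~$4$, so the two new triangles bound the outer and the central face. After reflecting the cylinder horizontally or vertically if necessary, the drawing contains a drawing of the instance $G_\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $G_\Phi$ have $n_0$ vertices, and nest $k=n_0^{\lceil1/\varepsilon\rceil}$ copies of it. Join row $M$ of each copy to row $0$ of the next by one edge. The result has $n=kn_0$ vertices, and $k\ge n^{1-\varepsilon}$. If $\Phi$ is satisfiable, we stack drawings of the copies and turn them so that the joining edges are vertical. This gives a drawing without bends. Otherwise every copy contains a bend by Lemma~\ref{lem:sound}.
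\end{proof}

\section{Conclusion}

We have shown that the ``Shape'' step for ortho-radial drawings can be solved in $2^{O(\sqrt n)}$ time and that, under ETH, the exponent is optimal up to a constant factor. Unless $\mathrm P=\mathrm{NP}$, Tamassia's network has no efficient counterpart on the cylinder, not even for rectangular drawings of triconnected graphs. The source of the difficulty is the choice of the two transversals, since all remaining conditions are local.

Our results leave room for two kinds of efficient algorithms. First, Corollary~\ref{cor:gap} does not exclude an additive error of $\varepsilon n$. Second, the reduction relies on edges that may not bend at all. We do not know whether drawings with at most one bend per edge can be recognized in polynomial time.

\end{document}
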